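\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}
\title[The residue formula without resolution]{Oscillating integrals: the residue formula without resolution of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
An oscillating integral
$$\int_{\R^n}e^{itf(x)}\varphi(x)\,dx$$
with real analytic phase $f$ has an asymptotic expansion for
$t\to\infty$, whose terms can be read off from the poles of the local
zeta functions $\int f_\pm^s\varphi\,dx$; see \cite{AGV}. Suppose that
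$f$ is non-degenerate with respect to its Newton polyhedron and that
$\varphi$ is concentrated near the origin. By work of Varchenko
\cite{Var}, the face $\tau_0$ at which the diagonal enters the
polyhedron provides a leading candidate pole $s_0$. If $s_0\notin\Z$,
its order is at most the codimension $\rho$ of $\tau_0$. Denef, Nicaise
and Sargos \cite[Theorem 1]{DNS} computed the coefficient of
$(s-s_0)^{-\rho}$. On each orthant, it is the volume of a polytope times a
principal value integral that involves only the monomials of $f$ on
$\tau_0$. An earlier formula of this kind is due to Denef, Laeremans and
Sargos \cite{DLS}.

We give an elementary proof of the Denef--Nicaise--Sargos formula, which
is Theorem \ref{real} below. It covers compact and non-compact faces at
once, and it carries over to the complex formula \cite[Theorem 4]{DNS}.
The proof in \cite{DNS} takes a toric resolution of $f$, compares
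differential forms on three toric manifolds, and uses meromorphic
continuation in two variables. Later computations of leading coefficients
\cite{CKN,Hen,OT} also pass through a toric resolution. Here we need
only integration by parts, dominated convergence and basic facts on convex
polyhedra. The meromorphic continuation of the zeta function and the bound
on the order of the pole are proved along the way.

The idea is as follows. In the coordinates $u_i=-\log x_i$, the zeta
function is an integral over $\R^n$, and this integral does not change when
the integrand is replaced by its local averages. The averages make sense
for every $s$, even where $f$ vanishes, and they are bounded by the
exponential of a piecewise linear function. So the averaged integral
converges absolutely for all $\Re s>s_0$. We put $s=s_0+\eps$, stretch the
directions normal to $\tau_0$ by $1/\eps$, and let $\eps$ tend to $0$
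under the integral sign.

Several ingredients are borrowed. Lemma \ref{grad} is the gradient estimate
of Gilula \cite{Gil}, which is closely related to work of Yoshinaga
\cite{Yos}; we include a short proof. Gilula combines it with integration
by parts on dyadic boxes to recover Varchenko's upper bound and the shape of
the asymptotic expansion without resolution. His method is the one closest
to ours, and Lemma \ref{bound} is an analogue of his estimate on a box.
Lemma \ref{local} is the classical regularization of \cite{GS}. The proof of
Proposition \ref{mero} adapts an argument of Nilsson and Passare \cite{NP};
see also \cite{BFP}. For Euler integrals of polynomials with positive
coefficients, the rescaling of logarithmic coordinates and the splitting of a
leading pole into a volume and a face integral are familiar \cite{AHM,MMT}.
What we add is the averaging step. It makes such a limit argument possible
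when $f$ has zeros and the original integral diverges, and it produces the
principal value of \cite{DNS} directly.

Section \ref{poly} collects what we need about Newton polyhedra, and Section
\ref{zeta} introduces the zeta functions. The averages are estimated in
Section \ref{av}. The real residue formula is proved in Section \ref{res},
and the complex one in Section \ref{cres}.

We write $\R_+=[0,\infty)$, $\one=(1,\ldots,1)$, $\nu(u)=u_1+\cdots+u_n$ and
$e^{-u}=(e^{-u_1},\ldots,e^{-u_n})$. The standard basis of $\R^n$ is
$e_1,\ldots,e_n$, and $|\cdot|$ is the Euclidean norm. For $s\in\C$, the value
of the gamma function at $s+1$ is denoted by $s!$. The letters $c,c'$ stand
for positive constants that may change from line to line.

\section{Newton polyhedra: notation and a gradient estimate}\label{poly}
Let $f=\sum_\alpha a_\alpha x^\alpha$ be a nonzero convergent real power series
in $n$ variables with $f(0)=0$. Let $A$ be the set of minimal elements of
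$\{\alpha: a_\alpha\neq0\}$ for the componentwise order. It is finite by
Dickson's lemma, and by grouping terms we can write
\begin{equation}\label{group}
f(x)=\sum_{\alpha\in A}x^\alpha h_\alpha(x),\qquad h_\alpha(0)=a_\alpha,
\end{equation}
where the $h_\alpha$ converge on the same polydiscs as $f$. The Newton
polyhedron is $\Gamma=\mathrm{conv}(A)+\R_+^n$. For a face $\gamma$ we put
$f_\gamma=\sum_{\alpha\in\gamma}a_\alpha x^\alpha$. Throughout, $f$ is
\emph{non-degenerate}: if $\gamma$ is compact, $f_\gamma$ has no critical point
in $(\R\setminus\{0\})^n$.

The Lipschitz function
$$\ell(u)=\min_{\alpha\in A}\ip{\alpha}{u}$$
equals $\min_{\alpha\in\Gamma}\ip{\alpha}{u}$ for $u\in\R_+^n$. The letters
$\xi,\eta$ will run through the primitive normal vectors in $\N^n$ of the
facets of $\Gamma$, and $N_\xi=\ell(\xi)$. Every $u\in\R^n_+$ lies in the
normal cone of some vertex of $\Gamma$. Using the facets through that vertex,
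we can write
\begin{equation}\label{cone}
u=\sum_\xi r_\xi\,\xi,\qquad \ell(u)=\sum_\xi r_\xi N_\xi,\qquad r_\xi\geq0.
\end{equation}

Let $p=t_0\one$ be the point where the diagonal meets the boundary of
$\Gamma$, and put $s_0=-1/t_0$. Let $\tau_0$ be the face that has $p$ in its
relative interior, and let $\rho$ be its codimension. The normals of the facets
containing $\tau_0$ generate the normal cone
$$\sigma=\{v\in\R^n:\ \ip{\alpha-p}{v}\geq0\ \text{ for all }\alpha\in\Gamma\}.$$
Its linear span $V$ has dimension $\rho$ and is the orthogonal complement of
$\tau_0-p$. On $\sigma$ we have $\ell(v)=\ip pv=t_0\nu(v)$. If $v$ lies in the
relative interior $\sigma^\circ$, then $\ip{\alpha-p}{v}>0$ for all
$\alpha\in\Gamma\setminus\tau_0$.

We put $F(u)=f(e^{-u})$ and $F_\gamma(u)=f_\gamma(e^{-u})$. The next lemma is
the only place where non-degeneracy is used.

\begin{lemma}\label{grad}
If $R$ is large enough, then on $Q=(R,\infty)^n$ we have
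$$\partial^\beta F=O(e^{-\ell})\quad\text{for each }\beta\in\N^n,
\qquad\text{and}\qquad |\nabla F|\geq c\,e^{-\ell}.$$
\end{lemma}

\begin{proof}
Take $R$ so large that $f$ converges near the closed polydisc of radius
$e^{-R}$. Since $\partial/\partial u_i=-x_i\,\partial/\partial x_i$, equation
(\ref{group}) gives
\begin{equation}\label{deriv}
\partial^\beta F(u)=\sum_{\alpha\in A}e^{-\ip\alpha u}h_{\alpha,\beta}(e^{-u}),
\qquad h_{\alpha,\beta}(0)=(-\alpha)^\beta a_\alpha,
\end{equation}
with $h_{\alpha,\beta}$ analytic near that polydisc. This proves the upper
bounds.

If the lower bound fails for every $R$, there are points $u^j$, all of whose
coordinates tend to $\infty$, with $e^{\ell(u^j)}\nabla F(u^j)\to0$. After
passing to a subsequence, $\ell(u^j)=\ip{\alpha_0}{u^j}$ for a fixed
$\alpha_0\in A$, and $\ip{\alpha-\alpha_0}{u^j}$ has a limit in $[0,\infty]$ for
each $\alpha\in A$. Let $S$ be the set of $\alpha\in A$ for which this limit is
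finite. Then the orthogonal projections $z^j$ of $u^j$ on the span of
$S-\alpha_0$ converge to a point $z$.

For large $j$, the vector $v=u^j-z^j$ has positive coordinates, and
$\ip{\alpha-\alpha_0}{v}$ is zero on $S$ and positive on $A\setminus S$. Hence
$\ip{\cdot}{v}$ attains its minimum over $\Gamma$ on a compact face $\gamma$
with $f_\gamma=\sum_{\alpha\in S}a_\alpha x^\alpha$. By (\ref{deriv}),
$$e^{\ell(u^j)}\nabla F(u^j)\longrightarrow
-\sum_{\alpha\in S}a_\alpha e^{-\ip{\alpha-\alpha_0}{z}}\,\alpha
=e^{\ip{\alpha_0}{z}}\,\nabla F_\gamma(z).$$
So $e^{-z}$ is a critical point of $f_\gamma$, a contradiction.
\end{proof}

From now on we fix $R\geq1$ as in this proof.

\section{Local zeta functions}\label{zeta}
By a \emph{test function with small support} we mean a smooth function
$\varphi$ with compact support in $(-e^{-R},e^{-R})^n$. For a real function $g$,
let $g_\pm^s$ be $(\pm g)^s$ where $\pm g>0$, and $0$ elsewhere. We study
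$$Z_\pm(s)=\int_{\R_+^n}f_\pm^s\,\varphi\,dx\qquad(\Re s>0).$$
The corresponding integral over $\R^n$ is a sum of $2^n$ such terms; for the
passage from there to the oscillating integral, see \cite[Section 3]{DNS}. As
$f_-^s=(-f)_+^s$, the proofs need only treat the sign $+$.

Complex powers of a function without critical points are easy to continue.

\begin{lemma}\label{local}
Let $g$ be a smooth real function without critical points on an open set
$\Omega\subset\R^n$, and let $\psi\in C_c^\infty(\Omega)$. Then
$$\Lambda_s(g,\psi)=\frac1{s!}\int g_+^s\,\psi$$
converges absolutely for $\Re s>-1$ and extends to an entire function of $s$.
If $k\in\N$ and $\Re s+k>0$, then
\begin{equation}\label{parts}
\Lambda_s(g,\psi)=\frac1{(s+k)!}\int g_+^{s+k}\,L_g^k\psi,\qquad
L_g\psi=-\operatorname{div}\Big(\psi\,\frac{\nabla g}{|\nabla g|^2}\Big).
\end{equation}
We have $\Lambda_s(rg,\psi)=r^s\Lambda_s(g,\psi)$ for $r>0$. Moreover,
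$\Lambda_s(g,\psi)$ is continuous in $(s,g,\psi)$, when $\psi$ is supported in a
fixed compact set and convergence of $g$ and $\psi$ means uniform convergence of
all derivatives on that set.
\end{lemma}

\begin{proof}
The integral converges because $g$ can be taken as a local coordinate. For
$\Re s>0$, the derivative of $g_+^{s+1}/(s+1)!$ along the vector field
$\nabla g/|\nabla g|^2$ is $g_+^s/s!$. Integrating by parts $k$ times gives
(\ref{parts}) for these $s$, and its right-hand side is holomorphic for
$\Re s+k>0$. The homogeneity persists by analytic continuation. Continuity
holds because the integrand in (\ref{parts}) converges uniformly when
$(s,g,\psi)$ converges.
\end{proof}

\section{Local averages}\label{av}
Let $\varphi$ be a test function with small support, and put
$\Phi(u)=\varphi(e^{-u})$. This function and all its derivatives are bounded on
$\R^n$, and it is supported in $[R',\infty)^n$ for some $R'>R$. Choose a smooth
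function $\chi\geq0$ with support in the unit ball and $\int\chi=1$, and put
$\chi_u(z)=\chi(z-u)$. For $u\in\R^n$, $s\in\C$ and $b\in\C^n$ we define
$$G(u;s,b)=\Lambda_s\big(F,\ e^{-\ip b\cdot}\,\Phi\,\chi_u\big).$$
This makes sense because $F$ has no critical point in $Q$. The function $G$ is
continuous, it is entire in $s$, and it vanishes unless $u\in\R_+^n$.

\begin{lemma}\label{bound}
Uniformly for $(s,b)$ in a bounded set,
$$|G(u;s,b)|\leq c'\,e^{-\Re\,(s\ell(u)+\ip bu)}.$$
\end{lemma}

\begin{proof}
Put $\psi=e^{-\ip b\cdot}\Phi\chi_u$ and choose $k$ with $\Re s+k\geq1$ on the
bounded set. On the support of $\psi$ we have $\ell=\ell(u)+O(1)$. There,
$\psi$ and its derivatives are $O(e^{-\Re\ip bu})$, while
$\nabla F/|\nabla F|^2$ and its derivatives are $O(e^{\ell(u)})$ by Lemma
\ref{grad}. Therefore
$$L_F^k\psi=O\big(e^{k\ell(u)-\Re\ip bu}\big),\qquad
F_+^{s+k}=O\big(e^{-(\Re s+k)\ell(u)}\big).$$
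Insert these bounds in (\ref{parts}).
\end{proof}

Let $b$ have positive integer coordinates, and let $\Re s>0$. Since
$\int\chi_u(z)\,du=1$, the substitution $x=e^{-z}$ and Fubini's theorem give
\begin{equation}\label{average}
J(s,b,\varphi):=\frac1{s!}\int_{\R^n_+}f_+^s\,x^{b-\one}\varphi\,dx
=\int_{\R^n}G(u;s,b)\,du.
\end{equation}
By Lemma \ref{bound} and (\ref{cone}), the last integral converges absolutely,
and continues $J$ holomorphically, on the half-plane
\begin{equation}\label{half}
\{s:\ N_\eta\Re s+\ip\eta b>0\ \text{ for all }\eta\}.
\end{equation}
For $b=\one$ we have $J=Z_+(s)/s!$, and this half-plane contains every $s$ with
$\Re s>s_0$, because $N_\eta\leq\ip p\eta=t_0\nu(\eta)$.

The following proposition is a special case of a classical theorem
\cite{At,BG}. Its only role is to turn a one-sided limit into a Laurent
coefficient. We prove it in order to keep the paper independent of resolution
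of singularities.

\begin{prop}\label{mero}
The functions $Z_\pm$ extend meromorphically to $\C$.
\end{prop}

\begin{proof}
Fix $\xi$ and put $E=\sum_i\xi_ix_i\,\partial/\partial x_i$. Grouping terms as in
(\ref{group}), we write $Ef-N_\xi f=\sum_{\alpha\in B}x^\alpha q_\alpha$, where
the $q_\alpha$ are analytic and $B$ is a finite set of lattice points
$\alpha\in\Gamma$ with $\ip\xi\alpha\geq N_\xi+1$. For $\Re s>1$, the integral of
$E(f_+^sx^b\varphi)$ over $\R^n_+$ against $dx/(x_1\cdots x_n)$ is zero. This
says that
\begin{multline}\label{euler}
(N_\xi s+\ip\xi b)\,J(s,b,\varphi)\\
=-\sum_{\alpha\in B}J(s-1,b+\alpha,q_\alpha\varphi)
-\sum_{i:\,\xi_i>0}\xi_i\,J(s,b+e_i,\partial\varphi/\partial x_i).
\end{multline}

To a function of the form $s\mapsto J(s-k,b,\psi)$, with $k\in\N$, attach the
integers $d_\eta=\ip\eta b-kN_\eta$. By (\ref{half}), the function is holomorphic
where all $N_\eta\Re s+d_\eta$ are positive. By (\ref{euler}), its product with
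$N_\xi s+d_\xi$ is a linear combination of functions of the same form, for which
$d_\xi$ has grown by at least $1$ and no $d_\eta$ has decreased.

Start from $J(s,\one,\varphi)$, where all $d_\eta\geq1$, and apply this step $M$
times for each $\xi$. For large $\Re s$, this expresses $Z_+(s)/s!$ as a finite
combination, with coefficients rational in $s$, of functions having all
$d_\eta>M$. Their half-planes of holomorphy exhaust $\C$ as $M\to\infty$.
\end{proof}

\section{The residue formula}\label{res}
We adopt the conventions of \cite{DNS}. The coordinates are numbered so that
$$\R^n=V\oplus W,\qquad W=\R e_{\rho+1}+\cdots+\R e_n,$$
and so that the basis vectors parallel to $\tau_0$ are $e_{m+1},\ldots,e_n$, with
$\rho\leq m\leq n$. Thus $v_{m+1}=\cdots=v_n=0$ for $v\in V$, and
$v_1,\ldots,v_m>0$ for $v\in\sigma^\circ$. The series $f_{\tau_0}$ is a polynomial
in $x_1,\ldots,x_m$, and $\tau_0$ is compact exactly when $m=n$. Let $C$ be the
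convex hull of $0$, the vectors $e_{\rho+1},\ldots,e_n$, and the vectors
$\xi/N_\xi$ for the facets that contain $\tau_0$.

With $y=(y_{\rho+1},\ldots,y_n)$ and
$y^{\lambda-1}=(y_{\rho+1}\cdots y_n)^{\lambda-1}$, we put
$$K_\pm(\lambda)=\int_{\R_+^{n-\rho}}
f_{\tau_0}(1,\ldots,1,y)_\pm^{\lambda s_0}\;
\varphi(0,\ldots,0,y_{m+1},\ldots,y_n)\;y^{\lambda-1}\,dy.$$
If $\rho=n$, the integral is just the value of the integrand.

\begin{theorem}[Denef--Nicaise--Sargos]\label{real}
Let $f$ be non-degenerate and let $\varphi$ be a test function with small
support. The integral $K_\pm(\lambda)$ converges absolutely for real $\lambda>0$
with $\lambda s_0>-1$, and $K_\pm(\lambda)/(\lambda s_0)!$ extends holomorphically
to $\Re\lambda>0$. If $s_0\notin\Z$, then $Z_\pm$ has a pole of order at most
$\rho$ at $s_0$, and
$$\lim_{s\to s_0}(s-s_0)^\rho Z_\pm(s)=n!\,\Vol(C)\,K_\pm(1).$$
In particular, if $\tau_0$ is compact, this limit equals
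$$n!\,\Vol(C)\,\varphi(0)\;PV\!\int_{\R_+^{n-\rho}}
f_{\tau_0}(1,\ldots,1,y)_\pm^{s_0}\,dy.$$
\end{theorem}

Here $K_\pm(1)$ is the value of the analytic continuation. The principal value is
by definition $K_\pm(1)$ for a test function with $\varphi(0)=1$. The hypothesis
$s_0\notin\Z$ is the standing assumption on $Z_\pm$ in \cite[Section 3]{DNS}.

\begin{proof}
The letters $v$ and $w$ denote points of $V$ and $W$. We use the standard
measure $dw$ on $W$ and normalize $dv$ by $du=dv\,dw$. For $\eps>0$ and
$\Re\lambda>0$, put
$$G_\eps(v,w;\lambda)=G(v/\eps+w;\ \lambda s_0+\eps,\ \lambda\one).$$
By (\ref{average}),
\begin{equation}\label{scaled}
\eps^\rho\,\frac{Z_+(s_0+\eps)}{(s_0+\eps)!}=\int_V\int_W G_\eps(v,w;1)\,dw\,dv.
\end{equation}
We let $\eps$ tend to $0$ in this identity.

\smallskip
\emph{Step 1: domination.} Consider
$$\delta(u)=t_0^{-1}\sup_{\alpha\in\Gamma}\ip{p-\alpha}{u}\in[0,\infty].$$
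Since $\tau_0-p$ contains a ball around $0$ in $V^\perp$, and $W\cap V=0$, we have
$\delta(v+w)\geq c|w|$. Let $u=v/\eps+w$. If $u\notin\R_+^n$, then $G_\eps=0$.
If $u\in\R^n_+$, then $\delta(u)=\nu(u)+s_0\ell(u)$, so the exponent in Lemma
\ref{bound} is the negative of
$$\Re\lambda\cdot\delta(u)+\eps\ell(u)
=(\Re\lambda-\eps t_0)\,\delta(u)+t_0\,\nu(\eps u).$$
In that case we also have $\nu(\eps u)\geq|v+\eps w|\geq c|v|$. Hence, for
$\lambda$ in a compact subset of $\{\Re\lambda>0\}$ and all small $\eps$,
\begin{equation}\label{dom}
|G_\eps(v,w;\lambda)|\leq c'e^{-c\,\delta(v/\eps+w)-c|v|},
\qquad \delta(v/\eps+w)\geq c|w|.
\end{equation}
This gives an integrable majorant that does not depend on $\eps$.

\smallskip
\emph{Step 2: the pointwise limit.} If $v\notin\sigma$, then
$\ip{p-\alpha}{v}>0$ for some $\alpha\in\Gamma$. So
$\delta(v/\eps+w)\to\infty$, and $G_\eps(v,w;\lambda)\to0$ by (\ref{dom}).

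Now let $v\in\sigma^\circ$. For small $\eps$, translation by $v/\eps$ moves any
given compact subset of $Q_0=\R^m\times(R,\infty)^{n-m}$ into $Q$. Put
$\Phi_\eps(z)=\Phi(v/\eps+z)$ and
$$F_\eps(z)=e^{\ell(v)/\eps}F(v/\eps+z)
=\sum_\alpha a_\alpha\, e^{-\ip{\alpha-p}{v}/\eps}\,e^{-\ip\alpha z}.$$
The factor $e^{-\ip{\alpha-p}{v}/\eps}$ equals $1$ for $\alpha\in\tau_0$, and
decreases to $0$ for the other $\alpha\in\Gamma$. It follows that
$$F_\eps\to F_{\tau_0},\qquad
\Phi_\eps\to\Phi_0:=\varphi(0,\ldots,0,e^{-z_{m+1}},\ldots,e^{-z_n}),$$
locally uniformly on $Q_0$ with all derivatives. As
$\ell(v/\eps+z)\leq\ell(v)/\eps+\ip pz$, Lemma \ref{grad} gives
$|\nabla F_\eps(z)|\geq ce^{-\ip pz}$. So $F_{\tau_0}$ has no critical point in
$Q_0$, and we may define
$$G_0(w;\lambda)=\Lambda_{\lambda s_0}\big(F_{\tau_0},\ e^{-\lambda\nu}\Phi_0\chi_w\big).$$
This function does not depend on $v$, and it is holomorphic in $\lambda$ by
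(\ref{parts}).

Translate the variable of integration in $G_\eps$ by $v/\eps$. The homogeneity of
$\Lambda$ and the relation $s_0\ell(v)+\nu(v)=0$ give
$$G_\eps(v,w;\lambda)
=e^{-\ell(v)}\Lambda_{\lambda s_0+\eps}\big(F_\eps,\ e^{-\lambda\nu}\Phi_\eps\chi_w\big).$$
The functions $\Phi_\eps\chi_w$ are supported in a fixed compact subset of $Q_0$.
By Lemma \ref{local}, therefore,
$$G_\eps(v,w;\lambda)\longrightarrow e^{-\ell(v)}\,G_0(w;\lambda).$$

Letting $\eps\to0$ in (\ref{dom}) for one $v\in\sigma^\circ$, we find
$|G_0(w;\lambda)|\leq c'e^{-c|w|}$, locally uniformly in $\lambda$. Hence
$$P(\lambda)=\int_W G_0(w;\lambda)\,dw$$
is holomorphic for $\Re\lambda>0$. The boundary of $\sigma$ has measure zero in
$V$, so dominated convergence in (\ref{scaled}) yields
\begin{equation}\label{limit}
\lim_{\eps\searrow0}\ \eps^\rho\,\frac{Z_+(s_0+\eps)}{(s_0+\eps)!}
=P(1)\int_\sigma e^{-\ell(v)}\,dv.
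\end{equation}

\smallskip
\emph{Step 3: the two factors.} The linear form $q(v+w)=\ip pv+\nu(w)$ takes the
value $1$ at each nonzero vector in the definition of $C$. So $C$ is the part of
the cone $\Sigma=\sigma+(W\cap\R_+^n)$ where $q\leq1$, and
\begin{equation}\label{vol}
\int_\sigma e^{-\ell(v)}\,dv=\int_\Sigma e^{-q(u)}\,du
=\int_0^\infty e^{-r}\,d\big(r^n\Vol(C)\big)=n!\,\Vol(C).
\end{equation}

Next, let $\lambda>0$ with $\lambda s_0>-1$, and put
$H=(F_{\tau_0})_+^{\lambda s_0}\,e^{-\lambda\nu}\,\Phi_0$, extended by zero outside
$Q_0$. The substitution $y_i=e^{-w_i}$ and Lemma \ref{local} give, respectively,
$$K_+(\lambda)=\int_WH(w)\,dw,\qquad
(\lambda s_0)!\;G_0(w;\lambda)=\int_{\R^n}H(w+z)\chi(z)\,dz.$$
For $v\in V$ we have $F_{\tau_0}(z+v)=e^{-t_0\nu(v)}F_{\tau_0}(z)$ and
$\Phi_0(z+v)=\Phi_0(z)$. Thus $H$ is invariant under translation by $V$.

Suppose that $\varphi\geq0$. Since $\R^n=V\oplus W$, the integral
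$\int_WH(w+z)\,dw\in[0,\infty]$ does not depend on $z$. By Tonelli's theorem,
\begin{equation}\label{pv}
(\lambda s_0)!\;P(\lambda)=\int_{\R^n}\chi(z)\int_WH(w+z)\,dw\,dz=K_+(\lambda).
\end{equation}
In particular $K_+(\lambda)$ is finite. Every $\varphi$ is a linear combination of
nonnegative test functions with small support, so absolute convergence and
(\ref{pv}) hold in general. Thus $P$ is the required continuation of
$K_+(\lambda)/(\lambda s_0)!$.

Finally, $(s-s_0)^\rho Z_+(s)/s!$ is meromorphic by Proposition \ref{mero}, and by
(\ref{limit}) it has a finite limit at $s_0$ from the right. So it is holomorphic
at $s_0$, with value $n!\Vol(C)P(1)$ by (\ref{vol}). If $s_0\notin\Z$, we multiply
by $s_0!$ to obtain the theorem.
\end{proof}

\noindent\textbf{Remark.} The proof exhibits the principal value as an absolutely
convergent integral, $K_+(1)=s_0!\int_WG_0(w;1)\,dw$. Also, the hypothesis
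$s_0\notin\Z$ was used only in the last line. The formula holds for integral $s_0$
too, once $Z_\pm(s)$ is divided by $s!$ and $K_\pm(\lambda)$ by $(\lambda s_0)!$.

\section{The complex residue formula}\label{cres}
Now let $f$ have complex coefficients, and assume that $f_\gamma$ has no critical
point in $(\C\setminus\{0\})^n$ for any compact face $\gamma$. We keep the
polyhedral notation. For a smooth function $\varphi$ on $\C^n$ with sufficiently
small support we put, using Lebesgue measure,
\begin{align*}
Z(s)&=\int_{\C^n}|f|^{2s}\varphi\,dx,\\
K(\lambda)&=\int_{\C^{n-\rho}}|f_{\tau_0}(1,\ldots,1,y)|^{2\lambda s_0}\,
\varphi(0,\ldots,0,y_{m+1},\ldots,y_n)\prod_{j>\rho}|y_j|^{2\lambda-2}\,dy.
\end{align*}

\begin{theorem}[Denef--Nicaise--Sargos]\label{complex}
The integral $K(\lambda)$ converges absolutely for real $\lambda>0$ with
$\lambda s_0>-1$, and $K(\lambda)/((\lambda s_0)!)^2$ extends holomorphically to
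$\Re\lambda>0$. The function $Z$ extends meromorphically to $\C$, and if
$s_0\notin\Z$, then
$$\lim_{s\to s_0}(s-s_0)^\rho Z(s)=\pi^\rho\,n!\,\Vol(C)\,K(1).$$
\end{theorem}

\begin{proof}
Put $x=e^{-u-i\theta}$ with $\theta\in\Theta=(\R/2\pi\Z)^n$, so that
$dx=e^{-2\nu(u)}du\,d\theta$. Now $F$ and $\Phi$ are functions of $(u,\theta)$,
and $\nabla F$, the gradient in $u$, is the complex gradient with respect to
$u+i\theta$. We go through the steps of the real case.

Lemma \ref{grad} holds uniformly in $\theta$. In its proof, choose the subsequence
so that the angles $\theta^j$ converge as well.

If $g$ is holomorphic without critical points, then $|g|^{2s}$ is locally
integrable for $\Re s>-1$. For $\Re s>0$, the Laplacian in $(u,\theta)$ satisfies
$\Delta|g|^{2s+2}=4(s+1)^2|\nabla g|^2|g|^{2s}$. Hence Lemma \ref{local} holds,
with $r^{2s}$ in place of $r^s$, for
$$\Lambda_s(g,\psi)=\frac1{(s!)^2}\int|g|^{2s}\psi
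=\frac1{((s+k)!)^2}\int|g|^{2s+2k}L_g^k\psi,\qquad
L_g\psi=\Delta\Big(\frac{\psi}{4|\nabla g|^2}\Big).$$
Put $G(u;s,b)=\Lambda_s(F,e^{-2\ip b\cdot}\Phi\chi_u)$, where the exponential and
$\chi_u$ do not depend on the angles. Each application of $L_F$ now costs a factor
$e^{2\ell}$, so Lemma \ref{bound} holds with its exponent doubled. As before,
$Z(s)/(s!)^2=\int G(u;s,\one)\,du$ for $\Re s>s_0$.

The same bound holds if $\Phi$ is multiplied by a character of $\Theta$. So for
$\beta,\beta'\in\N^n$, the integral
$\int|f|^{2s}x^\beta\bar x^{\beta'}\varphi\,dx$ is meromorphic on the half-plane
(\ref{half}) with $b=\one+(\beta+\beta')/2$. We apply the proof of Proposition
\ref{mero} to these integrals, with $E=-\sum_j\xi_j\,\partial/\partial u_j$. The
function
$$E|f|^2-2N_\xi|f|^2=2\,\Re\big(\bar f\,(Ef-N_\xi f)\big)$$
is a finite sum of smooth multiples of monomials $x^\alpha\bar x^{\alpha'}$ with
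$\alpha,\alpha'\in\Gamma$ and $\ip\xi{\alpha+\alpha'}\geq2N_\xi+1$. Likewise,
$E\varphi$ is a sum of test functions times $x_j$ or $\bar x_j$, with $\xi_j>0$.
So each step raises $d_\xi$ by at least $1/2$ and lowers no $d_\eta$, and $Z$ is
meromorphic on $\C$.

The proof of Theorem \ref{real}, with all exponents doubled, now gives a
holomorphic function $P$ on $\{\Re\lambda>0\}$ such that
$$\lim_{s\to s_0}(s-s_0)^\rho\frac{Z(s)}{(s!)^2}
=P(1)\int_\sigma e^{-2\ell(v)}\,dv=2^{-\rho}\,n!\,\Vol(C)\,P(1).$$
For $\lambda>0$ with $\lambda s_0>-1$, it also gives the absolutely convergent
expression
$$((\lambda s_0)!)^2P(\lambda)=\int_W\int_\Theta H\,d\theta\,dw,\qquad
H=|F_{\tau_0}|^{2\lambda s_0}e^{-2\lambda\nu}\Phi_0.$$
Translating $\theta$ by a vector of $V$ multiplies $F_{\tau_0}$ by a constant of
modulus $1$ and leaves $\Phi_0$ unchanged, so it preserves $H$. As
$\R^n=V\oplus W$, the integral of $H$ over $w$ and
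$\theta_{\rho+1},\ldots,\theta_n$ is independent of $\theta_1,\ldots,\theta_\rho$.
When these $\rho$ angles vanish, it equals $K(\lambda)$. Hence
$((\lambda s_0)!)^2P(\lambda)=(2\pi)^\rho K(\lambda)$, and the theorem follows.
\end{proof}

\end{document}
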